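\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\slwt}{\mathrm{wt}_{\mathrm{sl}}}
\newcommand{\slnhat}{\widehat{sl}_n}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title[Demazure characters and covariants of nilpotent matrices]
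{Affine type A Demazure Characters and Covariants of Nilpotent Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimozono's theorem, which expresses certain affine Demazure characters
of arbitrary level through the coordinate rings of nilpotent orbit
closures, is deduced from Schur--Weyl duality by exhibiting the Demazure
module as the target of a universal covariant.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_\mu$ be the closure of a conjugacy class of nilpotent $n\times n$
matrices. In \cite{Sh} Shimozono proved that the graded multiplicities of
the irreducible $sl_n$-modules in a certain level $l$ Demazure module of
type $A^{(1)}_{n-1}$ agree with their graded multiplicities in $\C[X_\mu]$.
This extended a level one result of \cite{KMOTU}. His proof passes through
three identifications.
\begin{enumerate}
\item The Demazure crystal is matched with a tensor product of rectangular
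crystals.
\item The energy function on that product is matched with a generalized
charge on Littlewood--Richardson tableaux.
\item The charge generating function is matched with the multiplicity in
$\C[X_\mu]$ by means of a recurrence \cite{S1} \cite{SW}.
\end{enumerate}
Two later approaches treat the larger class of Catalan functions.
Blasiak, Morse, and Pun \cite{BMP} use a rotation identity for Demazure
operators, and Kato \cite{Kato} builds on that identity to construct smooth
compactifications of vector bundles over the flag variety. Catalan functions
are Euler characteristics, and one passes from them to $\C[X_\mu]$ by
a vanishing theorem \cite{Br} and the normality of $X_\mu$ \cite{KP}.

The purpose of this paper is to prove the theorem, for all $\mu$ and $l$,
by comparing the two modules directly. Let $x_1,\dots,x_n$ be the standard
basis of $\C^n$, and for a nilpotent matrix $A$ put
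\begin{equation*}
  \Omega(A)=\bigl((1-zA)^{-1}x_1\wedge\dots\wedge(1-zA)^{-1}x_n
  \bigr)^{\otimes l},
\end{equation*}
the products being taken over $\C$. The proof has two steps.
First, the vectors $\Omega(A)$ with $A\in X_\mu$ span the Demazure module.
This comes from parametrizing one vector space in two ways.
Second, every equivariant polynomial map $X_\mu\to(\C^n)^{\otimes ln}$
is a linear function of $\Omega$. This comes from Schur--Weyl duality.
Together they give a degree-preserving isomorphism between the two
multiplicity spaces. No tableaux, recurrences, or facts about the
singularities of $X_\mu$ are needed. The Demazure character formula is
quoted only to replace the quantized module in the statement by its
classical counterpart.

The ingredients have the following sources. The map $\Omega$ is Lusztig's
embedding of $X_\mu$ in an affine Schubert variety \cite{Lu}, followed by the
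$l$-th power of the Pl\"ucker embedding. That Lusztig's embedding underlies
the theorem is pointed out in the introduction of \cite{Sh}, although it is
not used in the proof there. Its matrix form is in Magyar \cite{Ma}, and the
resulting Pl\"ucker coordinates on $X_\mu$ are studied by Kreiman, Lakshmibai,
Magyar, and Weyman \cite{KLMW}. Our first step is a linear version of the
density of Lusztig's embedding. The realization of a level $l$ Demazure
module in an $l$-th tensor power is standard; see \cite{FKL}.
Lemma \ref{contraction} is the classical contraction argument for matrix
invariants, as in Procesi \cite{Pr}. A related link between invariant theory
and Schubert varieties appears in the study of the Chern--Simons matrix
model \cite{HLYZ}. The contribution here is the universal property of
$\Omega$ (Proposition \ref{universal}) and the deduction of the theorem
from it.

As an application, the filtration of $\C[X_\mu]$ defined in \cite{KLMW} is
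described in terms of isotypic components.

\section{Notation and statement of main result}

\subsection{Affine algebra and Demazure modules}

Fix $n\ge2$. Let $V=\C^n$ with basis $x_1,\dots,x_n$, let $G=SL_n(\C)$, and
let $\eps_i$ be the $sl_n$-weight of $x_i$, so that $\sum_i\eps_i=0$.
For a partition $\la$ with at most $n$ parts put
$\slwt(\la)=\sum_i\la_i\eps_i$. The irreducible $G$-module with this highest
weight is written $V^{\slwt(\la)}$.

Let $\slnhat=sl_n[t,t^{-1}]\oplus\C c\oplus\C\partial$, with null root
$\delta$, basic weight $\La_0$, and Weyl group $W$. Weights of $sl_n$ are
extended by zero on $c$ and $\partial$, and $q=e^{-\delta}$. The Borel
subalgebra $\bo$ is spanned by $c$, $\partial$, and the elements of $sl_n[t]$
whose constant term is upper triangular. For $\beta$ in the root lattice of
$sl_n$, the translation $\tau_\beta\in W$ satisfies
\begin{equation}\label{translation}
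  \tau_\beta\La_0=\La_0+\beta-\tfrac12(\beta,\beta)\,\delta,
\end{equation}
where roots have square length $2$ \cite[\S6.5]{Kac}.

For a dominant integral weight $\La$ and $w\in W$, let $\VV(\La)$ be the
irreducible module of highest weight $\La$, and $v_{w\La}$ a nonzero vector
of weight $w\La$. The Demazure module is $\VV_w(\La)=U(\bo)\,v_{w\La}$.

In \cite{Sh} the same definition is made for the quantized enveloping algebra.
This does not affect the character. For a reduced word
$w=r_{i_1}\cdots r_{i_p}$, both versions have character
$\Delta_{i_1}\cdots\Delta_{i_p}e^\La$, where
$\Delta_i f=(f-e^{-\alpha_i}r_if)/(1-e^{-\alpha_i})$; see \cite{Kas} and
\cite[\S8.2]{Ku}. We work with the classical version.

\subsection{Main result}

Let $\mu$ be a partition of $n$, and $X_\mu$ the Zariski closure of the set of
nilpotent matrices whose Jordan blocks have sizes given by the transpose
$\mu^t$. Conjugation makes $\C[X_\mu]$ a graded $G$-module. Put
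\begin{equation*}
  K_{\slwt(\la);\mu}(q)=\sum_{d\ge0}q^d\,
  \dim\Hom_G\bigl(V^{\slwt(\la)},\C[X_\mu]_d\bigr).
\end{equation*}
Let $\nu_1\le\dots\le\nu_n$ be the parts of $\mu^t$, padded with zeros and
listed in increasing order. Define
\begin{equation*}
  w_\mu=\tau_\beta,\qquad
  \beta=\sum_i\nu_i\eps_i=w_0\,\slwt(\mu^t),
\end{equation*}
where $w_0$ is the longest element of the Weyl group of $sl_n$.

\begin{thm}[Shimozono]\label{main}
For every partition $\mu$ of $n$ and every integer $l\ge1$,
\begin{equation*}
  e^{-l\La_0}\ch\VV_{w_\mu}(l\La_0)
  =\sum_\la K_{\slwt(\la);\mu}(q)\,\ch V^{\slwt(\la)},
\end{equation*}
the sum being over the partitions $\la$ of $ln$ with at most $n$ parts.
\end{thm}

\begin{rem}
In the arXiv version of \cite{Sh} the translating weight is called
antidominant, but is printed as $-w_0\slwt(\mu^t)$, which is dominant.
With the convention \eqref{translation} the minus sign must be dropped.
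Indeed, the tensor product of rectangles with which the Demazure crystal is
identified there has lowest weight $l\,w_0\slwt(\mu^t)$.
\end{rem}

\subsection{Two classical facts}\label{facts}

Besides complete reducibility for $G$ and the basic properties of
integrable modules, the proof uses the following.

\smallskip\noindent
\emph{Schur--Weyl duality} \cite{GW}. The $G$-endomorphisms of
$V^{\otimes m}$ are spanned by the permutations of the tensor factors. The
irreducible constituents of $V^{\otimes m}$ are exactly the $V^{\slwt(\la)}$,
with $\la$ a partition of $m$ having at most $n$ parts.

\smallskip\noindent
\emph{The semi-infinite wedge} \cite[Lectures 4 and 9]{KR}. Let $\FF$ have as
basis the vacuum $\bigwedge_{k\ge0}(x_1t^k\wedge\dots\wedge x_nt^k)$ and the
wedges obtained from it by exchanging finitely many factors for equally many
vectors $x_jt^m$ with $m<0$. Then $\FF$ is an integrable $\slnhat$-module, on
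which the root vectors of $sl_n[t]$ act by the Leibniz rule. The vacuum is a
highest weight vector of weight $\La_0$. Each basis wedge is a weight vector,
and exchanging $x_it^k$ for $x_jt^m$ adds $\eps_j-\eps_i+(m-k)\delta$ to
its weight.

\section{The Demazure module as a span of wedges}

In this section the Demazure module is placed in a finite-dimensional tensor
space and is shown to be spanned by the values of $\Omega$ on $X_\mu$.

\subsection{A finite wedge model}

Write $z=t^{-1}$ and $R=\C[t]/(t^n)$, and let
\begin{equation*}
  E=t^{1-n}V[t]\,/\,tV[t]=V\oplus Vz\oplus\dots\oplus Vz^{n-1}.
\end{equation*}
Thus $t$ lowers the power of $z$ by one and kills $V$, and $E$ is a free
$R$-module with basis $b_i=x_iz^{n-1}$. Tensor and exterior powers of $E$ are
taken over $\C$ and are graded by total degree in $z$. Let
\begin{equation*}
  M=\operatorname{span}\{x_iz^k\mid 1\le i\le n,\ 0\le k<\nu_i\}
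   =\bigoplus_i R\,t^{n-\nu_i}b_i .
\end{equation*}
This is an $R$-submodule of dimension $n$ on which $t$ has Jordan type
$\mu^t$. Let $v\in\ext^nM$ be the wedge of its monomial basis in some order,
and define
\begin{equation*}
  D=\operatorname{span}\{g\cdot v^{\otimes l}\mid g\in\Aut_R(E)\}
  \subset(\ext^nE)^{\otimes l}.
\end{equation*}

\begin{lem}\label{model}
$D=\bigoplus_dD_d$ is a graded $G$-module, and
\begin{equation*}
  e^{-l\La_0}\ch\VV_{w_\mu}(l\La_0)=\sum_{d\ge0}q^d\ch D_d .
\end{equation*}
\end{lem}

\begin{proof}
Wedging with $\bigwedge_{k\ge1}(x_1t^k\wedge\dots\wedge x_nt^k)$ embeds
$\ext^nE$ in $\FF$ as an $sl_n[t]$-module. A vector of $sl_n$-weight $\alpha$
and degree $d$ acquires the weight $\La_0+\alpha-d\delta$. The vector $v$ has
$sl_n$-weight $\beta$ and degree $\sum_i\binom{\nu_i}{2}$. Since
$\sum_i\nu_i=n$, we have
\begin{equation*}
  (\beta,\beta)=\sum_i(\nu_i-1)^2=\sum_i\nu_i(\nu_i-1).
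\end{equation*}
So $v$ has weight $w_\mu\La_0$, by \eqref{translation}.

The $l$-th power of the vacuum generates an integrable highest weight
submodule of $\FF^{\otimes l}$, which is therefore $\VV(l\La_0)$
\cite[Corollary 10.4]{Kac}. Every basis wedge other than the vacuum has a
negative coefficient of $\delta$ in its weight. Hence $l\La_0$ has
multiplicity one in both $\VV(l\La_0)$ and $\FF^{\otimes l}$. By
$W$-invariance of multiplicities, so does $w_\mu(l\La_0)$. It follows that
$\VV_{w_\mu}(l\La_0)=U(\bo)\,v^{\otimes l}$.

The Lie algebra $gl_n[t]$ acts on $E$. It is the direct sum of
$\bo\cap sl_n[t]$ and the subalgebra spanned by the scalar matrices $t^k$ and
the constant strictly lower triangular matrices. The latter subalgebra
preserves $M$, because $\nu$ is increasing. So it preserves the line
$\C v^{\otimes l}$, as do $c$ and $\partial$. The
Poincar\'e--Birkhoff--Witt theorem now gives
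\begin{equation*}
  U(\bo)\,v^{\otimes l}=U(\bo\cap sl_n[t])\,v^{\otimes l}
  =U(gl_n[t])\,v^{\otimes l}.
\end{equation*}
The last space is graded. It equals $D$, since $gl_n[t]$ acts through its
quotient $\End_R(E)$, which is the Lie algebra of the connected group
$\Aut_R(E)$.
\end{proof}

\subsection{The map $\Omega$}

For $A\in X_\mu$ define
\begin{equation*}
  L_A=\sum_{k=0}^{n-1}A^kz^k:V\to E,\qquad
  \Omega(A)=(L_Ax_1\wedge\dots\wedge L_Ax_n)^{\otimes l}.
\end{equation*}
For $g\in G$ we have $L_{gAg^{-1}}=gL_Ag^{-1}$, and so
$\Omega(gAg^{-1})=g\,\Omega(A)$. The component of $\Omega(A)$ of degree $d$
in $z$ is a homogeneous polynomial of degree $d$ in $A$.

\begin{prop}\label{span}
$D$ is the linear span of $\{\Omega(A)\mid A\in X_\mu\}$.
\end{prop}

\begin{proof}
Let $\gamma:V\to M$ send $x_1,\dots,x_n$ to the factors of $v$, in order, and
put $J=\gamma^{-1}t\gamma$. Then $X_\mu$ is the closure of the conjugacy
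class of $J$. Consider the vector space
\begin{equation*}
  H=\{\varphi\in\Hom_\C(V,E)\mid\varphi J=t\varphi\}
   =\Hom_R(M,E)\circ\gamma
\end{equation*}
and the polynomial map
$\Phi(\varphi)=(\varphi x_1\wedge\dots\wedge\varphi x_n)^{\otimes l}$ on $H$.
Linear subspaces are Zariski closed, so the span of $\Phi(H)$ can be computed
on any dense subset of $H$. We use two such subsets.

First, every $R$-linear map $\theta:M\to E$ extends to $E$. Indeed,
$\theta(t^{n-\nu_i}b_i)$ is killed by $t^{\nu_i}$, so it equals
$t^{n-\nu_i}y_i$ for some $y_i\in E$, and $b_i\mapsto y_i$ is an extension.
Thus $g\mapsto g\gamma$ is a linear surjection $\End_R(E)\to H$, and the maps
$g\gamma$ with $g$ invertible are dense in $H$. Since
$\Phi(g\gamma)=g\cdot v^{\otimes l}$, the span of $\Phi(H)$ is $D$.

Second, write $\varphi=\sum_{k=0}^{n-1}B_kz^k$ with $B_k\in\End(V)$. The
equation $\varphi J=t\varphi$ says that $B_{k+1}=B_kJ$ for $0\le k<n$, where
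$B_n=0$. As $J^n=0$, its solutions are $B_k=BJ^k$ with $B\in\End(V)$
arbitrary. Those with $B$ invertible are dense in $H$. For these, putting
$A=BJB^{-1}$, we get
\begin{equation*}
  \varphi=L_AB,\qquad \Phi(\varphi)=\det(B)^l\,\Omega(A).
\end{equation*}
So $D$ is spanned by the values of $\Omega$ on the conjugacy class of $J$,
and hence by its values on the closure $X_\mu$.
\end{proof}

\begin{ex}
Let $n=2$, $\mu=(1,1)$, and $l=1$. For nilpotent $A$,
\begin{equation*}
  \Omega(A)=x_1\wedge x_2+\bigl((Ax_1)z\wedge x_2+x_1\wedge(Ax_2)z\bigr),
\end{equation*}
the term of degree two vanishing because $\det A=0$. The term of degree one
is an injective linear function of $A$, and nilpotent matrices span $sl_2$.
Hence $D_0=\C$ and $D_1\cong sl_2$.
\end{ex}

\section{Covariants of a nilpotent matrix}

Let $Y$ be a finite-dimensional $G$-module. A \emph{covariant} with values in
$Y$ is a $G$-equivariant polynomial map $X_\mu\to Y$. Those of degree $d$ form
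the space $(\C[X_\mu]_d\otimes Y)^G$. The goal is now to show that $\Omega$
accounts for all covariants with values in $V^{\otimes N}$, where $N=ln$.

Write $e_{ij}$ for the matrix units. For $\pi\in S_m$, the operator
\begin{equation*}
  P_\pi=\sum_{i_1,\dots,i_m}
  e_{i_1,i_{\pi(1)}}\otimes\dots\otimes e_{i_m,i_{\pi(m)}}
\end{equation*}
permutes the factors of $V^{\otimes m}$ according to $\pi$.

\begin{lem}\label{contraction}
Every covariant with values in $\End(V^{\otimes N})$ is a linear combination
of the maps
\begin{equation*}
  A\mapsto P_\sigma\circ(A^{k_1}\otimes\dots\otimes A^{k_N}),
  \qquad\sigma\in S_N,\quad 0\le k_1,\dots,k_N<n.
\end{equation*}
\end{lem}

\begin{proof}
Fix a degree $d$. The linear map
\begin{align*}
  \End(V^{\otimes N})\otimes\End(V)^{\otimes d}
  &\longrightarrow\C[X_\mu]_d\otimes\End(V^{\otimes N})\\
  C\otimes C_1\otimes\dots\otimes C_d
  &\longmapsto\bigl(A\mapsto\tr(C_1A)\cdots\tr(C_dA)\,C\bigr)
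\end{align*}
is $G$-equivariant and surjective. By complete reducibility it is surjective
on invariants. Its domain is $\End(V^{\otimes(N+d)})$, whose invariants are
spanned by the $P_\pi$ with $\pi\in S_{N+d}$. Since $\tr(e_{ij}A)=A_{ji}$,
the image of $P_\pi$ is
\begin{equation}\label{image}
  A\mapsto\sum_{i_1,\dots,i_{N+d}}\
  \prod_{a>N}A_{i_{\pi(a)},i_a}\ \bigotimes_{a\le N}e_{i_a,i_{\pi(a)}} .
\end{equation}

If $\pi$ has a cycle of length $p$ inside $\{N+1,\dots,N+d\}$, then
\eqref{image} has the factor $\tr(A^p)=0$. Suppose there is no such cycle.
For $a\le N$ let $k_a\ge0$ be least such that
$\sigma(a):=\pi^{k_a+1}(a)\le N$. Then $\sigma\in S_N$, and the strings
$\pi(a),\dots,\pi^{k_a}(a)$ partition $\{N+1,\dots,N+d\}$. Summing over the
indices attached to the string of $a$ turns the $a$-th tensor factor into
\begin{equation*}
  \sum_j(A^{k_a})_{i_{\sigma(a)},j}\;e_{i_a,j}
  =e_{i_a,i_{\sigma(a)}}A^{k_a}.
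\end{equation*}
So \eqref{image} equals
$P_\sigma\circ(A^{k_1}\otimes\dots\otimes A^{k_N})$, which is zero if some
$k_a\ge n$.
\end{proof}

Embed $\ext^nV$ in $V^{\otimes n}$ and $\ext^nE$ in $E^{\otimes n}$ by
antisymmetrization. Then $u=(x_1\wedge\dots\wedge x_n)^{\otimes l}$ is a
nonzero $G$-invariant vector of $V^{\otimes N}$, while
$D\subset E^{\otimes N}$ and $\Omega(A)=L_A^{\otimes N}u$. As a $G$-module,
\begin{equation}\label{copies}
  E^{\otimes N}=\bigoplus_{0\le k_1,\dots,k_N<n}
  Vz^{k_1}\otimes\dots\otimes Vz^{k_N}
\end{equation}
is a sum of copies of $V^{\otimes N}$. The projection
$\pr_k:E^{\otimes N}\to V^{\otimes N}$ onto the copy indexed by
$k=(k_1,\dots,k_N)$ satisfies
\begin{equation}\label{components}
  \pr_k\Omega(A)=(A^{k_1}\otimes\dots\otimes A^{k_N})\,u .
\end{equation}

\begin{prop}\label{universal}
Let $Y$ be a $G$-submodule of $V^{\otimes N}$. Every covariant
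$f:X_\mu\to Y$ equals $\psi\circ\Omega$ for a unique $\psi\in\Hom_G(D,Y)$.
This correspondence gives, for each $d$, an isomorphism
\begin{equation*}
  \Hom_G(D_d,Y)\cong(\C[X_\mu]_d\otimes Y)^G .
\end{equation*}
\end{prop}

\begin{proof}
Choose a $G$-invariant linear form $\eta$ on $V^{\otimes N}$ with
$\eta(u)=1$. The formula $F(A)\,y=\eta(y)f(A)$ defines a covariant $F$ with
values in $\End(V^{\otimes N})$. By Lemma \ref{contraction} and
\eqref{components} there are constants $c_{\sigma,k}$ such that
\begin{equation*}
  f(A)=F(A)\,u=\sum_{\sigma,k}c_{\sigma,k}\,P_\sigma\pr_k\Omega(A).
\end{equation*}
Let $\psi$ be the restriction to $D$ of the $G$-map
$\sum c_{\sigma,k}P_\sigma\pr_k$. Then $f=\psi\circ\Omega$.
By Proposition \ref{span}, this equation determines $\psi$ and forces
$\psi(D)\subset Y$.

Thus $\psi\mapsto\psi\circ\Omega$ is a linear bijection from
$\bigoplus_d\Hom_G(D_d,Y)$ to $\bigoplus_d(\C[X_\mu]_d\otimes Y)^G$.
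It carries the $d$-th summand into the $d$-th summand, because the
$D_d$-component of $\Omega$ is homogeneous of degree $d$. So it is bijective
in each degree.
\end{proof}

\section{Proof of Theorem \ref{main}}

By \eqref{copies} and Schur--Weyl duality, each irreducible constituent of
$D$ has the form $Y=V^{\slwt(\la)}$ for a partition $\la$ of $ln$ with at most
$n$ parts. These modules are pairwise non-isomorphic, and each embeds in
$V^{\otimes N}$. By Proposition \ref{universal}, the multiplicity of $Y$ in
$D_d$ equals the multiplicity of $Y^*$ in $\C[X_\mu]_d$.

Transposition preserves $X_\mu$, and it intertwines conjugation by $g$ with
conjugation by the inverse transpose of $g$. Twisting a $G$-module by inverse
transpose gives its dual. Hence $\C[X_\mu]_d$ is self-dual, and $Y$ and $Y^*$
occur in it equally often. Therefore
\begin{equation*}
  \sum_dq^d\ch D_d=\sum_\la K_{\slwt(\la);\mu}(q)\,\ch V^{\slwt(\la)},
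\end{equation*}
and Lemma \ref{model} completes the proof. \qed

\section{The Pl\"ucker filtration of the coordinate ring}

Let $F_l\subset\C[X_\mu]$ be the span of the products of $l$ maximal minors of
the $n^2\times n$ matrix with blocks $1,A,\dots,A^{n-1}$. One of these minors
is $1$, so the spaces $F_l$ increase with $l$. This is the filtration
of \cite{KLMW}.

\begin{cor}
As a $G$-module, $F_l$ is dual to $\VV_{w_\mu}(l\La_0)$. It is the sum of the
full isotypic components of $\C[X_\mu]$ of types $(V^{\slwt(\la)})^*$, for
$\la$ a partition of $ln$ with at most $n$ parts.
\end{cor}

\begin{proof}
The block matrix is the matrix of $L_A$, so $F_l$ is spanned by the
coordinates of $\Omega$. By Proposition \ref{span}, the map
$\xi\mapsto\xi\circ\Omega$ is a $G$-isomorphism $D^*\to F_l$. Hence $F_l$ has
only constituents of the stated types. Conversely, let $Y=V^{\slwt(\la)}$ with
$\la$ as stated. Any copy of $Y^*$ in $\C[X_\mu]$ is spanned by the coordinates
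of a covariant $X_\mu\to Y$, and these lie in $F_l$ by
Proposition \ref{universal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMP} J. Blasiak, J. Morse, and A. Pun, \emph{Demazure crystals and
the Schur positivity of Catalan functions}, Invent. Math. (2024);
arXiv:2007.04952.

\bibitem{Br} B. Broer, \emph{Normality of some nilpotent varieties and
cohomology of line bundles on the cotangent bundle of the flag variety},
in Lie Theory and Geometry, Progr. Math. 123, Birkh\"auser, 1994, 1--19.

\bibitem{FKL} B. Feigin, A. N. Kirillov, and S. Loktev, \emph{Combinatorics
and geometry of higher level Weyl modules}, arXiv:math/0503315.

\bibitem{GW} R. Goodman and N. Wallach, \emph{Symmetry, Representations, and
Invariants}, Grad. Texts in Math. 255, Springer, 2009.

\bibitem{HLYZ} S. Hu, S. Li, D. Ye, and Y. Zhou, \emph{On the Hilbert space of
the Chern--Simons matrix model, deformed double current algebra action, and
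the conformal limit}, arXiv:2409.12486.

\bibitem{Kac} V. G. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem{KR} V. G. Kac and A. K. Raina, \emph{Bombay Lectures on Highest Weight
Representations of Infinite Dimensional Lie Algebras}, World Scientific, 1987.

\bibitem{Kas} M. Kashiwara, \emph{The crystal base and Littelmann's refined
Demazure character formula}, Duke Math. J. 71 (1993), 839--858.

\bibitem{Kato} S. Kato, \emph{A geometric realization of Catalan functions},
arXiv:2301.00862.

\bibitem{KP} H. Kraft and C. Procesi, \emph{Closures of conjugacy classes of
matrices are normal}, Invent. Math. 53 (1979), 227--247.

\bibitem{KLMW} V. Kreiman, V. Lakshmibai, P. Magyar, and J. Weyman,
\emph{On ideal generators for affine Schubert varieties}, arXiv:math/0411127.

\bibitem{Ku} S. Kumar, \emph{Kac--Moody Groups, their Flag Varieties and
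Representation Theory}, Progr. Math. 204, Birkh\"auser, 2002.

\bibitem{KMOTU} A. Kuniba, K. C. Misra, M. Okado, T. Takagi, and J. Uchiyama,
\emph{Characters of Demazure modules and solvable lattice models},
Nuclear Phys. B 510 (1998), 555--576.

\bibitem{Lu} G. Lusztig, \emph{Green polynomials and singularities of unipotent
classes}, Adv. Math. 42 (1981), 169--178.

\bibitem{Ma} P. Magyar, \emph{Affine Schubert varieties and circular
complexes}, arXiv:math/0210151.

\bibitem{Pr} C. Procesi, \emph{The invariant theory of $n\times n$ matrices},
Adv. Math. 19 (1976), 306--381.

\bibitem{S1} M. Shimozono, \emph{A cyclage poset structure for
Littlewood--Richardson tableaux}, European J. Combin. 22 (2001), 365--393.

\bibitem{Sh} M. Shimozono, \emph{Affine type A crystal structure on tensor
products of rectangles, Demazure characters, and nilpotent varieties},
J. Algebraic Combin. 15 (2002), 151--187; arXiv:math/9804039.

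\bibitem{SW} M. Shimozono and J. Weyman, \emph{Graded characters of modules
supported in the closure of a nilpotent conjugacy class},
European J. Combin. 21 (2000), 257--288.

\end{thebibliography}

\end{document}
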